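\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{introthm}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\sE}{\mathscr E}\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}\newcommand{\sR}{\mathscr R}
\newcommand{\A}{\mathbb A}\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}\newcommand{\Q}{\mathbb Q}
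\newcommand{\Z}{\mathbb Z}\newcommand{\fm}{\mathfrak m}
\newcommand{\T}{\mathrm T}\newcommand{\oT}{\overline{\mathrm T}}
\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\oFil}{\overline{\mathrm{Fil}}{}}
\newcommand{\RF}{\mathbf{RF}}\newcommand{\bA}{\mathbf A}
\newcommand{\Reg}{\mathrm{Reg}^{\leqslant 1}}
\newcommand{\nil}{\mathrm{nil}}\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Div}{div}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Associativity of the K-Groups of Reciprocity Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivorra and R\"ulling represent the multilinear maps of reciprocity functors over a perfect field $F$ by a K-group $\T$, and leave open whether $\T$ is associative. We show that the answer depends on $F$ and give a necessary and sufficient condition. The functor $\T$ is a right exact tensor product over algebraically closed fields, finite fields and number fields. It is neither associative nor right exact over $\Q(s)$ or $\mathbb C(s)$. A variant which is stable under base change is a tensor product over every $F$. These results concern all reciprocity functors in characteristic zero, and a class containing all reciprocity sheaves in positive characteristic.
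\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $F$ be a perfect field of characteristic $p\geqslant 0$. The main theorem of F.~Ivorra and K.~R\"ulling \cite[Theorem 4.2.4]{IR} attaches to reciprocity functors $\sM_1,\ldots,\sM_n$ a universal target $\T(\sM_1,\ldots,\sM_n)$ for multilinear maps. It extends Voevodsky's tensor product of homotopy invariant sheaves with transfers. Its associativity is left open in \cite[Remark 4.2.6]{IR}, and \cite[Remark 4.2.9]{IR} suggests that it is not right exact, even over an algebraically closed field. In this work we determine the fields over which $\T$ has these two properties.

\section*{\itshape Detailed description of this work}

Let $\Reg$ be the category of regular separated schemes of dimension $\leqslant1$ which are of finite type over a finitely generated extension of $F$. A reciprocity functor $\sM$ is a Nisnevich sheaf with transfers on $\Reg$ subject to three conditions. Sections on a curve are determined by their generic value (Inj). Every generic value comes from an open subset (FP). Every section on a curve has a modulus in the sense of Rosenlicht and Serre (MC). These functors form a category $\RF$.

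At a closed point $P$ of a regular projective curve $C$ with field of constants $K$ there is a local symbol $(-,-)_P:\sM(K(C))\times K(C)^\times\to\sM(K)$. For $r\geqslant1$, $\Fil^r_P$ denotes the annihilator of $U_P^{(r)}=1+\fm_P^r$. We call a multiadditive map of presheaves $\Phi:\prod\sM_i\to\sP$ \emph{multilinear} if it satisfies the projection formula in each variable. The map $\tau:\prod\sM_i\to\T(\sM_1,\ldots,\sM_n)$ is universal among the multilinear maps to reciprocity functors such that
\[
\mathrm{(L3)}\qquad \Phi(\Fil^r_P\times\cdots\times\Fil^r_P)\subset\Fil^r_P\quad\text{for all }C,\ P\text{ and }r\geqslant1 .
\]

The filtration $\Fil$ is not preserved by extension of the constants. We let $\oFil$ be its largest subfiltration which is preserved by separable extensions. Using $\oFil$ in (L3) leads to a functor $\oT$ with a surjection $\oT\to\T$. We first characterize the modified condition without reference to the index $r$ (\S2). This gives the associativity of $\oT$ (\S3). We then find out when $\oT=\T$ (\S4).

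\section*{\itshape Main results}

If $p=0$ we put $\bA=\RF$. If $p>0$ we let $\bA\subset\RF$ be the full subcategory of \emph{geometric} reciprocity functors, see \ref{families}. It contains the reciprocity sheaves of \cite{KSY}, in particular commutative algebraic groups, homotopy invariant sheaves with transfers and K\"ahler differentials. It is closed under direct sums, quotients, $\T$ and $\oT$.

\begin{introthm}[see Theorem \ref{thm-monoidal}]
Over every perfect field, $\oT(-,-)$ is a symmetric monoidal structure on $\bA$ which commutes with direct sums and cokernels. Its $n$-fold products are the functors $\oT(\sM_1,\ldots,\sM_n)$.
\end{introthm}

Let $h_0(X)$ be the reciprocity functor given by the $0$-th Suslin homology sheaf of $X$. We say that $F$ \emph{satisfies $(\star)$} if the following holds for every smooth, quasi-projective and geometrically connected $F$-scheme $X$:
\begin{itemize}
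\item if $p>0$, then $X$ has a closed point of degree prime to $p$;
\item if $p=0$, then $\T(\G_a,h_0(X))(F)$ is generated by the elements $\tau(\mu,z)$, with $\mu\in F$ and $z$ a zero-cycle on $X$. (A priori one also needs traces from finite extensions.)
\end{itemize}

\begin{introthm}[see Theorem \ref{thm-main} and Proposition \ref{prop-fields}]
The following are equivalent.
\begin{enumerate}
\item $\T(\sM_1,\sM_2,\sM_3)\to\T(\T(\sM_1,\sM_2),\sM_3)$ is an isomorphism for all $\sM_i\in\bA$.
\item $\T(\sM,-):\bA\to\bA$ preserves cokernels for all $\sM\in\bA$.
\item $\oT=\T$ on $\bA$. In particular $\T$ is a symmetric monoidal structure.
\item $F$ satisfies $(\star)$.
\end{enumerate}
They hold if $F$ is algebraically closed or algebraic over its prime field. They fail for $F=F_0(s)$ with $F_0$ of characteristic zero, and for the perfect closure of $F_0(s)$ with $F_0$ algebraically closed of positive characteristic.
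\end{introthm}

When $(\star)$ fails, we find a triple whose two bracketings are not even abstractly isomorphic. For $p>0$ the method also gives $\T(\G_a,\G_m^{\times n})=0$ for $n\geqslant1$, and the vanishing of $\T$ in the presence of two unipotent groups (Corollary \ref{cor-p}). This settles the questions attached to \cite[Corollary 5.4.12, Remark 5.5.2]{IR}. We do not know whether the restriction to geometric functors can be removed for $p>0$. It is needed to control the non-smooth points of regular curves.

K.~R\"ulling, R.~Sugiyama and T.~Yamazaki \cite{RSY} study products of reciprocity sheaves, defined by moduli on varieties of any dimension, and relate them to $\T$. They too leave associativity open. Their principal product, computed further in \cite{HS}, adds moduli where $\T$ takes their maximum; it differs from $\T$ already for two copies of $\G_a$. The work closest to \S4 is \cite{RY}, from which we borrow the idea of Lemma \ref{lem-rigid}. Our examples show that the main theorem of \cite{RY} needs a correction in characteristic zero, see Remark \ref{rmk-RY}. We use no result of these three papers.

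\section*{\itshape Conventions and notations}

\begin{enumerate}
\item The ring of coefficients is $\Z$. Unless stated otherwise, fields are finitely generated over $F$; a separable extension need not be algebraic. Varieties are smooth and quasi-projective. $\Omega^n$ denotes absolute differentials.
\item A curve $C/K$ is regular, projective and connected, with $H^0(C,\sO_C)=K$. Symbols on an open curve $V$ are taken on its regular compactification $\bar V$.
\item For $a\in\sM(U)$ and $x:\Spec L\to U$ we put $a(x)=x^*a$. For a zero-cycle $z=\sum n_yy$ on a curve $U$ over $K$ we put $a(z)=\sum n_y\Tr_{\kappa(y)/K}a(y)$. Sections coming from $\sM(K)$ are called \emph{constant}. Pullbacks are often omitted.
\item By (Inj) and (FP), a section which vanishes at the generic point vanishes at all points, and $\sM(K)\to\sM(K(\lambda))$ is injective for a variable $\lambda$.
\end{enumerate}

\section{Local symbols and base change}

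\subsection{Symbols in families}

\subsubsection{}
By continuity, $(a,-)_P$ extends to the completion of $K(C)$ at $P$. Let $a\in\sM(U)$ and $P\notin U$. If $f$ is close enough to $u$ at $P$, and to $1$ at the other points outside $U$, then the reciprocity law gives
\begin{equation}\label{eq-symbol}
(a,u)_P=-a(\Div(f)|_U).
\end{equation}
We shall use three rules. The first is \cite[Proposition 1.5.5]{IR}, and the others follow from \eqref{eq-symbol}.
\begin{enumerate}
\item[(S1)] Let $\pi:D/K'\to C/K$ be finite. Then $(\pi_*b,u)_P=\sum_{Q|P}\Tr_{K'/K}(b,u)_Q$ and $(a,\Nm u)_P=\Tr_{K'/K}(\pi^*a,u)_Q$, where $\Nm$ is the norm between the completions at $Q$ and $P$.
\item[(S2)] The image of $(a,u)_P$ in $\sM(L)$ is the sum of the symbols at the points of $C_L$ above $P$, provided $L/K$ is separable or $C$ is smooth at $P$.
\item[(S3)] If $\Phi$ is multilinear and the $c_j$ are constant, then
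\[(\Phi(c_1,\ldots,a,\ldots,c_n),u)_P=\Phi(c_1,\ldots,(a,u)_P,\ldots,c_n).\]
\end{enumerate}

\subsubsection{Families and geometric functors}\label{families}
Let $X$ be smooth over some field. A \emph{family} $a\in\sM(X)$ is a system of sections $a(g)\in\sM(Y)$, for all $g:Y\to X$ with $Y\in\Reg$, compatible with pullback. Multilinear maps can be applied to families. By normalization and trace, a family can be evaluated on finite correspondences from $Y$ to $X$, compatibly with pullback \cite[Lemma 1.2.2]{IR}. Hence a finite correspondence $W$ from $X'$ to $X$ defines $W^*a\in\sM(X')$.

A family $a$ on an $F$-variety $X$ is \emph{bounded} if $X$ is the complement of an effective Cartier divisor $D$ in a proper $F$-scheme $\bar X$, such that $g^*D$ is a modulus for $g^*a$ for every curve $C/K$ and every $g:C\to\bar X$ whose image meets $X$. In that case $W^*a$ is bounded too. Indeed, let $(\bar X',D')$ compactify $X'$. Since $W$ is finite over $X'$, we have $D\leqslant ND'$ on the normalized closure of $W$ for some $N$, and (S1) shows that $ND'$ bounds $W^*a$.

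We call $\sM$ \emph{geometric} if every element of every $\sM(E)$ is the generic value of a bounded family on an $F$-variety with function field $E$. Sections of a reciprocity sheaf are bounded by the moduli of \cite{KSY}. Direct sums and quotients of geometric functors are geometric.

For $\sM\in\bA$, every element of $\sM(\kappa(P))$ lifts to a Nisnevich neighborhood of $P\in C$. If $p=0$, take a constant on $C_{\kappa(P)}$. If $p>0$, lift $\Spec\kappa(P)\to X$ to $\Spec\sO^h_{C,P}$ by smoothness.

The next lemma is a variant of Voevodsky's method of standard triples.

\begin{lemma}\label{lem-family}
Let $B$ be $\A^1_K$ or $\G_{m,K}$, and let $Y\to B$ be smooth and affine of relative dimension one. Let $t\in\sO(Y)$ be a function whose zero scheme $P$ is a section. Let $a\in\sM(Y\setminus P)$ and $u\in\sO(B)[[t]]^\times$. Then there is $\sigma\in\sM(B)$ such that $\sigma(x)=(a|_{Y_x},u_x)_{P_x}$ for all $x:\Spec L\to B$. It has the form $W^*a$ for a finite correspondence $W$.
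\end{lemma}

\begin{proof}
Embed $Y$ as a dense open in a projective $B$-scheme $\bar Y$, and let $I$ be the ideal of $\bar Y\setminus Y$. Fix $N$. The maps $H^1(I^N(nP))\to H^1(I^N((n+1)P))$ are surjections of noetherian modules, hence bijective for $n\gg0$. So $H^0(I^N(nP))\to H^0(\sO(nP)|_{NP})$ is onto for $n\gg0$. Choose $f_u\in1+H^0(I^N(nP))$ with $t^nf_u\equiv u \bmod t^N$, and likewise $f_1$.

The zero scheme of $f_u$ is closed in $\bar Y$ and contained in the affine scheme $Y\setminus P$. Thus $W=\Div(f_1/f_u)$ is a finite correspondence from $B$ to $Y\setminus P$. On components of $Y_x$ not containing $P_x$ we have $f_u=f_1=1$. For given $x$ and large $N$, \eqref{eq-symbol} gives $(W^*a)(x)=(a|_{Y_x},u_x)_{P_x}$. Taking $x$ generic shows that $W^*a$ is independent of the choices for large $N$.
\end{proof}

\subsection{The stable filtration}

\begin{definition}
An element $a\in\sM(K(C))$ lies in $\oFil^r_P$ if, for every separable $L/K$, it lies in $\Fil^r_Q$ at all points $Q$ of $C_L$ above $P$. It is \emph{tame at $P$} if it lies in $\oFil^1_P$. A divisor $\fm$ is a \emph{stable modulus} for $a$ if $\fm_L$ is a modulus for $a$ for every separable $L/K$. A multilinear map of reciprocity functors is \emph{admissible} if it satisfies (L3) with $\oFil$ in place of $\Fil$.
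\end{definition}

Condition (L3) implies admissibility. By \cite[Lemma 1.5.7]{IR} and part (1) below, $\Phi$ is admissible if and only if every common stable modulus of $a_1,\ldots,a_n$ is a stable modulus of $\Phi(\ul a)$.

\begin{lemma}\label{lem-fil}
Let $\pi:D/K'\to C/K$ be finite and let $P\in C$.
\begin{enumerate}
\item Every $a\in\sM(U)$, $U\subset C$, has a stable modulus with support $C\setminus U$.
\item If $b\in\oFil_Q^{\,r\,e(Q/P)}$ for all $Q|P$, then $\pi_*b\in\oFil^r_P$.
\item If $\pi$ is \'etale at $Q|P$, then $a\in\oFil^r_P$ if and only if $\pi^*a\in\oFil^r_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $U\neq C$. Choose $\fm$ on $C$ such that $\fm_{K(\lambda)}$ is a modulus for $a$. Let $g\in K(C)^\times$ vanish on $\fm$. Then $\Div(1+\lambda g)$ is a finite correspondence from $\A^1_K$ to $U$, and the pullback of $a$ along it vanishes generically. Hence $a(\Div(1+\mu g))=0$ for all $\mu\in L$, with $L/K$ separable. Any $f\equiv1\bmod\fm_L$ is congruent to a product of such functions modulo an arbitrarily high multiple of $\fm_L$. Some multiple of $\fm_L$ is a modulus, so $a(\Div f)=0$.

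(2) Apply (S1) after any separable base change.

(3) First, $K'/K$ is separable. Indeed, if $K''$ is the separable closure of $K$ in $K'$, then $K'K(C)$ is both separable and purely inseparable over $K''(C)$, in which $K''$ is algebraically closed. The direct implication now follows from (S1) for the maps $D_L\to C_L$, with $L/K'$ separable. Conversely, given $L/K$ and $P'\in C_L$ above $P$, choose a point of $D\otimes_KL$ above $P'$ and $Q$. Then use (S1) and the surjectivity of an unramified norm on the completed groups $U^{(r)}$.
\end{proof}

We say that a property holds \emph{\'etale locally at $P$} if it holds after some pullback as in (3). A multilinear map $\tau:\prod\sM_i\to\sQ$ is \emph{generating} if each $\sQ(E)$ is generated by the elements $\Tr_{E'/E}\tau(\ul a)$.

\begin{proposition}\label{prop-Tbar}
For $\sM_i\in\RF$ there is a universal admissible map $\tau:\prod\sM_i\to\oT(\sM_1,\ldots,\sM_n)$, and it is generating. If the $\sM_i$ lie in $\bA$, so does the target of any generating admissible map.
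\end{proposition}

\begin{proof}
We follow \cite[4.2.3, 4.2.4]{IR}. Let $\sL=\sM_1\otimes\cdots\otimes\sM_n$ be the tensor product of presheaves with transfers. Let $\bar\sR$ be the set of elements $(a_1\otimes\cdots\otimes a_n)(\Div f)$, where $f\equiv1$ modulo a common stable modulus of the $a_i$. Put $\oT=\Sigma(\sL/\bar\sR)$, where $\Sigma$ is the left adjoint of \cite[Proposition 3.1.4]{IR}, which enforces (Inj), (FP) and the sheaf condition.

Nisnevich locally, each section of $\oT$ is a sum of traces of sections $\tau(\ul a)$. These have moduli by Lemma \ref{lem-fil}(1), and (MC) is Nisnevich local \cite[Theorem 1.4.7]{IR}. So $\oT\in\RF$. Stable moduli remain stable after separable base change, so $\tau$ is admissible. It is universal because admissible maps kill $\bar\sR$. For the last claim, admissible maps and finite correspondences preserve bounded families.
\end{proof}

\subsection{Polar parts}

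\subsubsection{}\label{nil}
Let $\sM^{\nil}(K)$ be the group of elements $h(1)-h(0)$ with $h\in\sM(\A^1_K)$; we call them \emph{nil}. For reciprocity sheaves this subgroup is studied in \cite{BCKS}. If $w$ is the coordinate of $\A^1$, reciprocity gives
\begin{equation}\label{eq-line}
h(\mu)-h(0)=-(h,1-\mu/w)_\infty .
\end{equation}
Taking $\mu$ generic, we see that $h$ is constant if it is tame at $\infty$. By Lemma \ref{lem-fil}(3), \emph{$h$ is constant as soon as it becomes constant over a finite separable extension}.

\subsubsection{}\label{setting}
Let $V$ be a smooth connected affine curve over $K$, and let $t:V\to\A^1$ be \'etale, with $t^{-1}(0)$ a single rational point $o$. For $a\in\sM(V\setminus o)$, Lemma \ref{lem-family} provides $h\in\sM(\A^1_K)$ and $\psi\in\sM(\G_{m,K})$ with
\[
h(\mu)=-(a,1-\mu t)_o,\qquad\psi(\lambda)=-(a,\lambda)_o .
\]
The section $\psi$ is multiplicative, and $\psi(\Nm\lambda)=\Tr\psi(\lambda)$ by (S1).

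\begin{proposition}\label{prop-polar}
We have $a=h(1/t)+\psi(t)+a^+$, where $a^+=W^*a$ for a finite correspondence $W$ from $V$ to $V\setminus o$.
\end{proposition}

\begin{proof}
Let $Z=\bar V\setminus V$. On $V\times_K\bar V$, let $\Delta$ be the diagonal, and write $t_1$ and $t$ for the function $t$ on the first and second factor. Along $V\times o$ the ideal of $\Delta$ is generated by $t_1-t$. Given $N$, Serre vanishing yields, for $n\gg0$, a section $f$ of $\sO(n(V\times o)-\Delta)$ restricting to $1$ on $V\times NZ$ and to $t^{-n}(t_1-t)$ on $V\times No$. Then $\Div f=\Delta+W'-n(V\times o)$, where $W'$ avoids $V\times(o\cup Z)$ and is therefore finite over $V$. For large $N$, reciprocity on the generic fiber reads
\[
0=a+W'^*a-n(a,t)_o+(a,t_1)_o+(a,1-t/t_1)_o .
\]
The constant $(a,t)_o$ is the value of $a$ on a zero-cycle, by \eqref{eq-symbol}. This gives the statement.
\end{proof}

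\section{Admissible maps}

\subsection{Characteristic zero}
\emph{In this subsection $p=0$.}

\subsubsection{Additive maps}\label{additive}
A \emph{natural map} $X\to\sP$ over a field $k$ is a system of maps $X(L)\to\sP(L)$, for fields $L\supset k$, compatible with $k$-embeddings. Let $\sE$ be a finite direct sum of copies of $\G_a$ and $\Omega^1$, and let $\theta:\sE\to\sP$ be natural and additive.
\begin{enumerate}
\item[(a)] \emph{$\theta$ commutes with traces.} Indeed, $\Tr\circ\,\theta-\theta\circ\Tr$ is defined on a divisible group and is killed by the degree of a Galois closure.
\item[(b)] \emph{If $\sE=\G_a$ and the generic value of $\theta$ is torsion, then $\theta=0$.} Indeed, $\theta(N\nu)=0$ for a variable $\nu$, so $\theta$ kills all elements transcendental over $k$. Any $\mu\in L$ is a difference of two such elements in $L(\nu)$.
\end{enumerate}
By (a), an additive section $\phi\in\sM(\A^1_K)$ has the stable modulus $2\cdot\infty$.

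In the situation of \ref{setting}, define additive sections by $\phi_m(\mu)=(a,\exp(\mu t^m/m))_o$. If $a\in\oFil^r_o$, then $\phi_m=0$ for $m\geqslant r$. Proposition \ref{prop-polar} becomes
\begin{equation}\label{eq-polar}
a=\sum_{1\leqslant m<r}\phi_m(t^{-m})+\psi(t)+a^+ .
\end{equation}
Likewise, by \eqref{eq-line}, every $h\in\sM(\A^1_K)$ has the form $h(0)+\sum\phi_m(w^m)$ with $\phi_m$ additive. So every nil element is $\phi(1)$ for an additive $\phi$.

\begin{lemma}\label{lem-scaling}
Let $V,t,o$ be as in \ref{setting} and let $m\geqslant0$. Let $c\in\sP(\A^1\times\G_m^j\times V)$ be multiplicative in each $\G_m$-variable and, if $m>0$, additive in the first variable. Then the section $a:x\mapsto c(t(x)^{-m},t(x),\ldots,t(x),x)$ lies in $\oFil^{m+1}_o$.
\end{lemma}

\begin{proof}
We use induction on $j$. Fix $l>m$ and a variable $\mu$, and work over $L=K(\mu)$. Consider
\[
Y=\{(\rho,v,x)\in\A^1\times\A^1\times V\mid t(x)=\rho v\}\longrightarrow\A^1,\quad(\rho,v,x)\mapsto\rho .
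\]
It is \'etale over the $(\rho,v)$-plane and $v=0$ is a section. By Lemma \ref{lem-family}, the symbols $\sigma(\rho)=(c(v^{-m},v,\ldots,v,x),\exp(\mu v^l))_{v=0}$ form a section $\sigma\in\sP(\A^1_L)$. For an integer $\rho\geqslant1$ the fiber is $V$, with $v=t/\rho$. Hence
\[
\rho^l\sigma(\rho)=\bigl(c(\rho^mt^{-m},t/\rho,\ldots,t/\rho,x),\exp(\mu t^l)\bigr)_o=\rho^m\sigma(1).
\]
For the second equality, expand in the $\G_m$-variables; the terms with an entry $1/\rho$ lie in $\oFil^{m+1}_o$ by induction.

Let $N\cdot\infty$ be a modulus for $\sigma$. The cycle $\sum_i(-1)^i\binom Ni[\rho+i]$ is the divisor of a function $\equiv1\bmod N\cdot\infty$. So $\sigma|_\Z$ is a polynomial function with values in $\sP(L)\otimes\Q$. The identity $\rho^{l-m}\sigma(\rho)=\sigma(1)$ therefore persists at $\rho=0$, modulo torsion. By \ref{additive}(b), $(a,\exp(\mu t^l))_o=0$ for $\mu$ in any extension of $K$. These units topologically generate $U^{(m+1)}$.
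\end{proof}

In particular $\psi(t)$ is tame in \eqref{eq-polar}. Thus \emph{\'etale locally at $P$, every element of $\sM(K(C))$ is the sum of a nil element and a tame one}.

\begin{thm}\label{thm-adm0}
A multilinear map $\Phi$ of reciprocity functors is admissible if and only if it vanishes whenever two of its arguments are nil.
\end{thm}

\begin{proof}
Let $\Phi$ be admissible, let $\phi,\phi'$ be additive sections and let $\ul c$ be constant. Then $\Phi(\phi(w/2),\phi'(w),\ul c)$ has modulus $2\cdot\infty$. As in \cite[Theorem 5.5.1]{IR}, evaluation on $\Div(1-w^{-2})$ gives $\Phi(\phi(1),\phi'(1),\ul c)=0$.

Conversely, let $a_i\in\oFil^r_P$. By Lemma \ref{lem-fil}(3) we may assume that $P$ is rational. Expand $\Phi(\ul a)$ using \eqref{eq-polar}. The terms with two entries of the form $\phi_m(t^{-m})$ vanish. The others lie in $\oFil^r_P$ by Lemma \ref{lem-scaling}.
\end{proof}

\begin{corollary}\label{cor-tame}
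If $\Phi$ is admissible and one of the $a_i\in\sM_i(K(C))$ is both nil and tame at $P$, then $\Phi(\ul a)$ is tame at $P$.
\end{corollary}

\begin{proof}
\'Etale locally, the other arguments can be replaced by tame ones without changing $\Phi(\ul a)$.
\end{proof}

\subsection{Positive characteristic}
\emph{In this subsection $p>0$.}

\subsubsection{}\label{alg}
An element of $\sM(K)$ is \emph{algebraically trivial} if, over some finite separable extension $L$, it is a sum of elements $b(x)-b(x')$, where $V$ is a smooth connected curve over $L$, $b\in\sM(V)$ and $x,x'\in V(L)$. These elements form a subgroup $\sM^{\alg}(K)\supset\sM^{\nil}(K)$, stable under pullback. By Bertini's theorem \cite{KA} one may allow families on geometrically connected varieties in place of $b$. If $\sM$ is geometric and $a\in\sM(E)$, it follows that
\begin{equation}\label{eq-const}
a\in\sM^{\alg}(EF')+\sM(F')
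\end{equation}
for every large enough finite Galois extension $F'/F$ and every compositum $EF'$. Indeed, extend $a$ to a family on $X$ and choose a rational point on each component of $X_{F'}$.

\begin{proposition}\label{prop-vanish}
An admissible map $\Phi$ of reciprocity functors vanishes whenever one argument is nil and another one is algebraically trivial.
\end{proposition}

\begin{proof}
We omit the remaining arguments, which are constant. Let $V$ be a smooth connected affine curve over $K$ and $o\in V(K)$. Let $h\in\sM_1(\A^1_K)$ and $b\in\sM_2(V)$ satisfy $h(0)=0$ and $b(o)=0$. By \ref{nil} it suffices to show that the family $c(w,y)=\Phi(h(w),b(y))$ is zero, and we may replace $K$ by finite separable extensions. Suppose $c\neq0$.

\emph{Step 1: we may assume $c$ additive in $w$.} Put $h_l(\mu)=(h,1-\mu w^{-l})_\infty$. These are sections on $\A^1_K$ vanishing at $0$, with $h_1=-h$ and $h_l=0$ for $l\gg0$. By (S3), $\Phi(h_l(\mu),b(y))=(c(w,y),1-\mu w^{-l})_\infty$. Take the largest $l$ for which this family is non-zero. Then $c(w,y)\in\Fil^{l+1}_\infty$ for every field-valued point $y$, so the family is additive in $\mu$. Replace $h$ by $h_l$.

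\emph{Step 2: a uniform modulus.} Let $r\cdot\infty$, $r\geqslant2$, be a stable modulus for $h$. Choose a non-constant $g\in\sO(V)$ with $g(o)=0$, and a stable modulus $\fm\geqslant r\,g^*\infty$ for $b$ with support $\bar V\setminus V$. Let $L/K$ be separable and $\nu\in L^\times$. The norm along $w\mapsto\nu w^{p^e}$ is the $p^e$-th power, which maps $U^{(r)}_\infty$ to $U^{(r)}_\infty$. By (S1), $h(\nu w^{p^e})$ has stable modulus $r\cdot\infty$, and so $h(\nu g^{p^e})$ has stable modulus $\fm_L$, \emph{for all $e$}. Admissibility and Step 1 give
\begin{equation}\label{eq-interp}
\sum_yv_y(f)\,c\bigl(A(g(y)),y\bigr)=0
\end{equation}
for every additive polynomial $A\in L[X]$ and every $f\equiv1\bmod\fm_L$ with $L$-rational zeros and poles. Reciprocity for $\G_a$ gives $\sum_yv_y(f)g(y)=0$.

\emph{Step 3: the choice of $f$.} Put $H=H^0(\bar V,\sO(d\cdot o-\fm))$. Take $d$ so large that $H_{\bar K}$ maps onto the sections of $\sO(d\cdot o)$ over every subscheme of $V_{\bar K}$ of length $\leqslant4$. Fix a point $x_0\neq o$ over the separable closure, with local parameter $z$. Among the elements of $1+H_{\bar K}$ vanishing twice at $x_0$, a dimension count shows that a general one has divisor $2x_0+x_3+\cdots+x_d-d\cdot o$ with distinct $x_i$. After extending $K$, we have such an element $f_0$ over $K$ with all $x_i$ rational. Choose $f_1,f_2\in H$ with $f_1\equiv1$ and $f_2\equiv z \bmod z^2$, and put
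\[f=f_0+\lambda_1f_1+\lambda_2f_2 .\]

Over $R=K[[\lambda_1,\lambda_2]]$ the zeros $x_3,\ldots,x_d$ lift to zeros $y_3,\ldots,y_d\in V(R)$ of $f$. In $R[[z]]$, $f$ is a unit times $z^2+\alpha z+\beta$, and comparison modulo $z^2$ shows that $R=K[[\alpha,\beta]]$. Thus $R$ is the ring of symmetric elements of $K[[z_1,z_2]]$, and the remaining zeros $y_1,y_2$ are given by $z=z_1$ and $z=z_2$. In particular $(y_1,y_2)$ is the generic point of $V\times V$. Also $g(y_1)$ is not symmetric, so it does not lie in the $\mathbb F_p$-span $\Lambda$ of $g(y_3),\ldots,g(y_d)$.

The linear equations $f(y_1)=f(y_2)=0$ show that $\lambda_1,\lambda_2\in K(y_1,y_2)$, since $f_2/f_1$ is non-constant. All zeros of $f$ are simple. Hence $L_0=K(y_1,\ldots,y_d)$ is finite and separable over $K(y_1,y_2)$.

\emph{Step 4: interpolation.} Put $A_0(X)=\prod_{v\in\Lambda}(X-v)$. Over $L=L_0(w)$ take the additive polynomial $A=wA_0/A_0(g(y_1))$. It sends $g(y_1)$ to $w$ and kills $g(y_i)$ for $i\geqslant3$. As $\sum g(y_i)=0$, it sends $g(y_2)$ to $-w$. Now \eqref{eq-interp} reads $c(w,y_1)=c(w,y_2)$. By \ref{nil} this holds over $K(y_1,y_2)(w)$. Specializing $y_2$ to $o$ gives $c(w,y_1)=0$. Since $(w,y_1)$ is generic, $c=0$, a contradiction.
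\end{proof}

\begin{lemma}\label{lem-split}
Let $\sM$ be geometric. \'Etale locally at $P\in C$, every $a\in\sM(K(C))$ is the sum of a nil element and a tame one.
\end{lemma}

\begin{proof}
Let $a$ come from a bounded family on $X$. After passing to a Nisnevich neighborhood, $\sO_{C,P}$ contains a coefficient field $\kappa\supset F$, which need not contain $K$. It is then the local ring at $o$ of a curve $V$ over $\kappa$ as in \ref{setting}, with $V\setminus o$ mapping to $X$. Write $a=h(1/t)+\psi(t)+a^+$ on $V$. The first term is nil. The last one is the pullback of the family along a finite correspondence from $\Spec\sO_{C,P}$ to $X$, so it is regular at $P$ on $C$ as well.

By Lemma \ref{lem-family} and \ref{families}, $\psi$ extends to a bounded family on $X_0\times\G_m$, for an $F$-variety $X_0$ with function field $\kappa$. Over $X_0\times\A^1$, a bounding divisor is dominated by the pullback of $\ell(X_0\times0)$ for some odd $\ell$. Let $\pi:D\to C$ be given by $v^\ell=t$, and let $Q$ be the point above $P$. Then $\psi(v)\in\oFil^\ell_Q$ and $e(Q/P)=\ell$. By Lemma \ref{lem-fil}(2), $\psi(t)=\pi_*\psi(v)$ is tame at $P$.
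\end{proof}

\begin{thm}\label{thm-admp}
Let the $\sM_i$ be geometric and $\sP\in\RF$. A multilinear map $\Phi:\prod\sM_i\to\sP$ is admissible if and only if, for every curve $C/K$, the element $\Phi(\ul a)$ is tame at all points of $C$ whenever two of the $a_i\in\sM_i(K(C))$ are algebraically trivial.
\end{thm}

\begin{proof}
Let $\Phi$ be admissible. \'Etale locally at $P$, replace the $a_i$ one at a time by their tame summands from Lemma \ref{lem-split}. At each stage two arguments are algebraically trivial, so $\Phi(\ul a)$ does not change, by Proposition \ref{prop-vanish}. Hence it is tame.

Conversely, let $a_i\in\oFil^r_P$. By \eqref{eq-const} we may assume $a_i=a_i'+c_i$, with $a'_i$ algebraically trivial and $c_i$ constant. In the expansion of $\Phi(\ul a)$, the terms with at least two entries $a_i'$ are tame. The others lie in $\oFil^r_P$ by (S3).
\end{proof}

\begin{corollary}\label{cor-p}
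Let $G_1,\ldots,G_n$, $n\geqslant2$, be smooth connected commutative algebraic groups over $F$.
\begin{enumerate}
\item If $G_1$ is unipotent, then $\T(G_1,G_2,\sM_3,\ldots,\sM_n)=0$ for all $\sM_i\in\RF$.
\item $\T(G_1,\ldots,G_n)=\T(G'_1,\ldots,G'_n)$, where $G'_i$ is the quotient of $G_i$ by its maximal smooth connected unipotent subgroup.
\end{enumerate}
\end{corollary}

\begin{proof}
All points of $G_i$ are algebraically trivial. Points of a unipotent group are nil, since it is an affine space. So (1) follows from Proposition \ref{prop-vanish}. In (2), $G_i\to G_i'$ is surjective on affine schemes, so the universal map on $\prod G_i$ descends to $\prod G'_i$. All elements of $\T(G_1,\ldots,G_n)$ are tame, by Theorem \ref{thm-admp} and Lemma \ref{lem-fil}(2). The descended map therefore satisfies (L3), and it induces an inverse to the canonical morphism.
\end{proof}

\section{The tensor structure}

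\subsection{Factorization and descent}
The characteristic is again arbitrary. We fix $\sN_1,\ldots,\sN_q\in\bA$ and $\sP\in\RF$, and put $\ul\sN=\prod\sN_j$.

\begin{lemma}\label{lem-factor}
Let $\sL$ be a tensor product of reciprocity functors, taken in presheaves with transfers, and let $\Phi:\sL\times\ul\sN\to\sP$ be multilinear. Let $\sR$ be a set of sections of $\sL$ over connected schemes. Assume that $\Phi(\rho,\ul\sN(L))=0$ for each $\rho\in\sR(Y)$ and each separable extension $L$ of the function field of $Y$. Then $\Phi$ factors through a multilinear map on $\Sigma(\sL/\sR)\times\ul\sN$.
\end{lemma}

\begin{proof}
Let $\sK(Y)$ consist of the $\rho\in\sL(Y)$ with $\Phi(\rho(x),\ul\sN(L))=0$ for all $x:\Spec L\to Y$. By the base change and projection formulas, $\sK$ is a subpresheaf with transfers. We claim that every $\rho$ with the property in the statement lies in $\sK$.

Given $x$, there is a regular curve $D$ with a closed point $\Spec L$, and a dominant, generically separable map $D\to Y$ inducing $x$. To construct it, replace $Y$ by the affine line over its generic point if $x$ maps to that point. Then adjoin variables to the constants, so that $L$ becomes finite over the residue field of a closed point. Finally write this finite extension as a tower of simple ones, and lift the minimal polynomials to monic polynomials with non-zero derivative.

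Any $\ul b\in\ul\sN(L)$ lifts to a Nisnevich neighborhood of the point of $D$, by \ref{families}. The resulting section $\Phi(\rho,\ul b)$ vanishes generically, hence at that point. This proves the claim.

It follows that $\sR\subset\sK$, and that $\sL/\sK$ satisfies (Inj) and (FP). So $\Sigma(\sL/\sR)$ maps to the sheafification of $\sL/\sK$ \cite[Lemma 1.3.8]{IR}. The map $\Phi$ extends to this sheafification, and the projection formulas can be checked at generic points.
\end{proof}

\begin{proposition}\label{prop-descent}
Let $\sM_1,\ldots,\sM_m\in\bA$, and let $\tau:\prod\sM_i\to\sQ$ be admissible and generating. A multilinear map $\Psi:\sQ\times\ul\sN\to\sP$ is admissible if and only if $\Phi=\Psi\circ(\tau\times\mathrm{id})$ is.
\end{proposition}

\begin{proof}
One implication is clear. Assume that $\Phi$ is admissible.

\emph{Case $p=0$.} We check the criterion of Theorem \ref{thm-adm0}. If two entries of $\ul b\in\ul\sN(K)$ are nil, then $\Psi(-,\ul b)=0$ by the projection formula. Suppose that one entry is nil, and let $h\in\sQ(\A^1_K)$. Generically $h$ is a sum of elements $\pi_*\tau(\ul a)$ with $\pi:D\to\P^1_K$ finite. Then $\Psi(h,\ul b)=\sum\pi_*\Phi(\ul a,\ul b)$ is tame at $\infty$, by Corollary \ref{cor-tame} and Lemma \ref{lem-fil}(2). It is therefore constant, and $\Psi(h(1)-h(0),\ul b)=0$.

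\emph{Case $p>0$.} Let $\sQ'(E)$ be generated by the elements $\Tr_{E'/E}\tau(\ul a)$ in which some $a_i$ is algebraically trivial. These subgroups are stable under pullback. By \eqref{eq-const}, every element of $\sQ(E)$ lies in $\sQ'(EF')+\sQ(F')$ for some finite $F'/F$. Apply Proposition \ref{prop-vanish} and Theorem \ref{thm-admp} to $\Phi$ and take traces. We obtain:
\begin{enumerate}
\item[(a)] $\Psi(\beta,\ul b)=0$ if $\beta\in\sQ'$ and some $b_j$ is nil;
\item[(b)] $\Psi(\beta,\ul b)$ is everywhere tame if two $b_j$ are algebraically trivial, or if one is and $\beta\in\sQ'$.
\end{enumerate}

Assertion (a) also holds for $\beta\in\sQ^{\alg}(K)$. Write $b_j=h(1)$ with $h(0)=0$, and let $\ul b(w)$ be $\ul b$ with $h(w)$ in place of $b_j$. By \ref{nil}, the vanishing of $\Psi(\beta,\ul b(w))$ can be tested over a finite separable extension. So we may assume $\beta=\delta(x)-\delta(x')$ with $\delta\in\sQ(V)$, and, after subtracting a constant, that the generic value of $\delta$ lies in $\sQ'$. By (a), $\Psi(\delta,\ul b(w))$ vanishes generically on $V_{K(w)}$, hence at $x$ and $x'$.

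We now check the criterion of Theorem \ref{thm-admp} at $P\in C$, working \'etale locally. By (b) and \eqref{eq-const}, it remains to treat $\Psi(\beta,b)$, where $\beta$ and one entry $b=b_j$ are algebraically trivial and the omitted entries are constant. Write $\beta=\beta'+\gamma$ with $\beta'\in\sQ'$ and $\gamma$ constant. Write $b=b'+b''$ with $b'$ nil and $b''$ tame. Then $\Psi(\gamma,b')=\Psi(\beta,b')-\Psi(\beta',b')=0$, and so
\[\Psi(\beta,b)=\Psi(\beta',b)+\Psi(\gamma,b'').\]
This is tame by (b) and (S3).
\end{proof}

\subsection{Associativity of the stable K-group}

\begin{thm}\label{thm-monoidal}
For $\sM_i,\sN_j\in\bA$ the canonical map
\[
\oT(\sM_1,\ldots,\sM_m,\sN_1,\ldots,\sN_q)\to\oT(\oT(\sM_1,\ldots,\sM_m),\sN_1,\ldots,\sN_q)
\]
is an isomorphism. The bifunctor $\oT$ is a symmetric monoidal structure on $\bA$ with unit $\Z$, and it commutes with direct sums and cokernels.
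\end{thm}

\begin{proof}
Let $\Phi$ be admissible on $\prod\sM_i\times\ul\sN$. The relations $\bar\sR$ defining $\oT(\sM_1,\ldots,\sM_m)$ satisfy the hypothesis of Lemma \ref{lem-factor}. Indeed, for $L/K$ separable and $\ul b\in\ul\sN(L)$, a common stable modulus of the $a_i$ is a modulus of $\Phi(\ul a,\ul b)$ on $C_L$. So $\Phi$ factors uniquely through $\oT(\sM_1,\ldots,\sM_m)\times\ul\sN$, and the resulting map is admissible by Proposition \ref{prop-descent}. Hence both sides represent the same functor.

Symmetry, the unit and the compatibility with direct sums follow from the universal property. The coherence diagrams commute because they do so on the generators $\tau(\ul a)$. The cokernel of $u:\sM'\to\sM$ in $\RF$ is $\sQ=\Sigma(\sM/u(\sM'))$ \cite[Remark 4.2.9]{IR}. Lemma \ref{lem-factor} and Proposition \ref{prop-descent} with $m=1$ identify the admissible maps on $\sQ\times\sN$ with those on $\sM\times\sN$ which kill $\sM'\times\sN$.
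\end{proof}

\section{Comparison of the two K-groups}

\subsection{Natural maps and K\"ahler differentials}
\emph{In this subsection and the next, $p=0$.} The following result resembles \cite[Theorem 5.4.7]{IR}, but assumes no regularity along curves. Naturality on fields is also the setting of M.~Rovinsky's work on differential forms \cite{Rov}.

\begin{proposition}\label{prop-natural}
Let $\sP\in\RF$, and let $B$ be a natural map over a field $k$ which is a homomorphism in each variable.
\begin{enumerate}
\item If $B:\G_a\times\G_m^n\to\sP$ with $n\in\{1,2\}$, then $B(\nu,\ul u)=\theta(\nu\dlog u_1\cdots\dlog u_n)$ for a natural additive map $\theta:\Omega^n\to\sP$.
\item If $B:\G_a\times\G_a\to\sP$, then $B(\nu,u)=B(\nu u,1)+\theta(\nu\,du)$ for a natural additive map $\theta:\Omega^1\to\sP$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with an observation on the reciprocity functor $\sP_\Q=\sP\otimes\Q$. Let $\sigma$ act on $\sP_\Q(L(w))$ by $w\mapsto2w$, and suppose that $(\sigma-2^m)^2e=0$. The points where $e$ or $\sigma e$ is not regular form a finite $\sigma$-stable set, so $e$ is regular on $\G_m$. By \ref{additive},
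\[e=\gamma+\psi(w)+\sum_{j\neq0}\phi_j(w^j),\]
with $\gamma$ constant, $\psi$ multiplicative and $\phi_j$ additive. Here $\sigma$ acts on $\phi_j(w^j)$ by $2^j$, and $(\sigma-1)^2$ kills $\gamma+\psi(w)$. Hence $e=\phi_m(w^m)$ if $m\geqslant1$, and $e=\gamma+\psi(w)$ if $m=0$.

Below, $\Hom(L,\sP(L))$ is an $L$-vector space through its source, and $x,y\in L^\times$.

(1) Let $n=1$. The element $e=B(w,w)$ satisfies $(\sigma-2)^2e=0$, so it is additive modulo torsion. For $x+y\neq0$ put
\[\delta(\nu)=B(\nu x,x)+B(\nu y,y)-B(\nu(x+y),x+y).\]
Then $\delta(w)=e(wx)+e(wy)-e(w(x+y))$ is torsion, so $\delta=0$ by \ref{additive}(b). Also $B(\nu,-1)=0$ by divisibility. Thus $x\mapsto(\nu\mapsto B(\nu x,x))$ is a derivation $L\to\Hom(L,\sP(L))$, and evaluation at $1$ gives $\theta$.

Let $n=2$. By the first case, $B$ factors through $\Omega^1_L\otimes_L\Omega^1_L$. For $\nu\in L$, the element $e=B(\nu,w,w)$ is then fixed by $\sigma$. It satisfies $e(w^{-1})=e(w)$ and $e(w^2)=4e(w)$, so it is torsion. Hence $2B(\nu,x,x)=e(wx)+e(w/x)-2e(w)$ is torsion. This holds over every field, so $B(\nu,x,x)=0$ by \ref{additive}(b), and $B$ factors through $\Omega^2_L$.

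(2) For $\nu\in L$ we have $B(\nu w,w)=\phi(w^2)$ modulo torsion. Polarizing, we find that
\[B(\nu'x,uy)+B(\nu'y,ux)-B(\nu'xy,u)-B(\nu',uxy)\]
is torsion for $(\nu',u)=(\nu w,w)$. We may take $\nu$ transcendental over $k(x,y)$. Then \ref{additive}(b), applied twice, shows that this expression vanishes identically. For $u=1$ it says that $x\mapsto(\nu\mapsto B(\nu,x)-B(\nu x,1))$ is a derivation.
\end{proof}

\subsection{Additive sections which vanish at rational points}
Such sections cause the difference between $\Fil$ and $\oFil$. An example is $\mu\mapsto d\mu\wedge\omega$ with $\omega$ a form of top degree on $K$. We show that each of them involves a relative differential.

\begin{proposition}\label{prop-top}
Let $\Gamma/k$ be a curve, $K=k(\Gamma)$, and let $\phi\in\sM(\A^1_K)$ be additive with $\phi(K)=0$. There are a finite extension $k'/k$, elements $\nu_j,u_j\in k'(\Gamma)^\times$ and natural biadditive maps $B_j:\G_a\times\G_m\to\sM$ over $k'$ such that $B_j(-,k^\times)=0$ and
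\[\phi(\mu)=\sum_jB_j(\mu\nu_j,u_j)\]
for $\mu$ in any extension of $k'(\Gamma)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} For $L\supset k$ and $v\in L(\Gamma)$, the inclusion $K\subset L(\Gamma)$ defines $\phi(v)\in\sM(L(\Gamma))$. Call a closed point $y\in\Gamma_L$ \emph{moving} if it lies over the generic point of $\Gamma$, and let $\phi_y$ be the pullback of $\phi$ along $K\to\kappa(y)$. For moving $y$ and $v\in L\otimes_kK$ we have
\[(\phi(v),f)_y=v_y(f)\Tr_{\kappa(y)/L}\phi_y(v(y)).\]
Indeed, we may assume $v=\nu g$ with $\nu\in L$ and $g\in K$. Writing $\nu=(\nu+\nu')-\nu'$ over $L(\nu')$, we may also assume that $\nu$ is transcendental over the image of $K$ in $\kappa(y)$. Then $y$ lies over the generic point of $\Gamma_{k(\nu)}$. So $\phi(\nu g)$ is regular at $y$ by (FP), with the stated value.

Let $\xi\in\Gamma(K)$ be the diagonal point, and let $f$ be a function on $\Gamma_K$ with $v_\xi(f)=1$. Choose $v=\sum\nu_i\otimes g_i\in K\otimes_kK$ equal to $1$ at $\xi$ and to $0$ at the other moving points of $\Div f$. For a variable $\mu$, reciprocity over $K(\mu)$ gives $\phi(\mu)=-\sum_{i,Q}(\phi(\mu\nu_ig_i),f)_Q$, with finitely many non-moving points $Q$.

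Choose $k'$ over which these points become rational, and put $K'=k'(\Gamma)$. At each $Q$ take a local parameter $z$ defined over $k'$, and expand $f=z^nu_0\prod_m\exp(u_mz^m)$ with $u_m\in K'$. By continuity we get a finite sum
\begin{equation}\label{eq-expand}
\phi(\mu)=\sum_\alpha B_\alpha(\mu\nu_\alpha,u_\alpha),\qquad B_\alpha(\nu,u)=(\phi(\nu g_\alpha),\iota_\alpha(u))_{Q_\alpha}.
\end{equation}
Here $u$ runs through a group $G_\alpha\in\{\Z,\G_m,\G_a\}$, and $\iota_\alpha(u)$ is $z^u$, $u$ or $\exp(uz^m)$ respectively. The $B_\alpha$ are natural and biadditive over $k'$. By \ref{additive}(b), \eqref{eq-expand} holds for $\mu$ in any extension of $K'$.

\emph{Step 2.} By Proposition \ref{prop-natural}, we have $\phi(\mu)=\theta(\mu\omega)$ with $\sE$ as in \ref{additive}, $\omega\in\sE(K')$, and $\theta:\sE\to\sM$ natural and additive over $k'$. We claim that $\theta$ commutes with symbols.

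By \eqref{eq-symbol}, it suffices to prove $(\theta e)(Z)=\theta(e(Z))$ when $e$ and $\theta e$ are regular on an affine curve $U$ over $L$, and $Z$ is a zero-cycle on $U$. Let $\fm$ be a common stable modulus. By Riemann--Roch we may assume that $Z$ is the polar divisor of a function $g$ vanishing on $\fm$. Over $L(\lambda)$ we can replace $Z$ by the zero divisor of $1+\lambda g$. This divisor lies over the generic point of $U$, so the equality follows from naturality and \ref{additive}(a).

\emph{Step 3.} Let $y\in\Gamma(L)$, $L\supset k'$, lie over a closed point of $\Gamma$, and suppose that $\omega$ is regular at $y$. Let $z\in K$ be a local parameter at that closed point. By hypothesis $\phi(1/z)=0$. The symbol of $\sE$ is $(e,f)_y=\Res_y(\dlog f\wedge e)$ \cite[\S2.6]{IR}. Thus, for all $\mu\in L$,
\[0=(\phi(1/z),\exp(\mu z))_y=\theta\bigl((\omega/z,\exp(\mu z))_y\bigr)=\theta(\mu\,\omega(y)).\]

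Let $u\in G_\alpha(k')$. By \eqref{eq-symbol}, $(\nu g_\alpha\omega,\iota_\alpha(u))_{Q_\alpha}$ is the value of $\nu g_\alpha\omega$ on a zero-cycle defined over $k'$ which avoids the poles of $g_\alpha$ and $\omega$. Applying $\theta$ gives $B_\alpha(\nu,u)=0$ for all $\nu$. So the terms of \eqref{eq-expand} with $G_\alpha=\Z$ vanish, and those with $G_\alpha=\G_m$ have the required form. For $G_\alpha=\G_a$, Proposition \ref{prop-natural}(2) gives $B_\alpha(\nu,u)=\theta_\alpha(\nu u\dlog u)$ for $u\neq0$, which has the required form as well.
\end{proof}

\subsubsection{}\label{c-setting}
Let $\Phi:\prod\sM_i\to\sP$ be admissible and let $\phi\in\sM_1(\A^1_K)$ be additive. Let $V$ be a smooth, affine, geometrically connected curve over $K$ and let $b_i\in\sM_i(V)$ for $i\geqslant2$. We put
\[c(\mu,y)=\Phi(\phi(\mu),\ul b(y)).\]
The next proof follows \cite[\S3]{RY} in writing a differential of the third kind as a multiple of $\dlog f$.

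\begin{lemma}\label{lem-rigid}
Assume that $K$ is algebraic over $\Q$, or that $K$ is transcendental over $F$ and $\phi(K)=0$. Let $y\in V$ be a closed point and $\mu\in\kappa(y)$, and put $\bar\mu=\Tr_{\kappa(y)/K}(\mu)/[\kappa(y):K]$. Then
\[\Tr_{\kappa(y)/K}c(\mu,y)=\Tr_{\kappa(y)/K}c(\bar\mu,y).\]
\end{lemma}

\begin{proof}
Let $y_1\neq y_2$ be points of $V(\bar K)$. We show that $c(\mu,y_1)=c(\mu,y_2)$ for all $\mu\in L$, whenever $L/K$ is finite and large enough. Applied to the conjugates of $y$, this shows that the two sides of the statement agree over a fixed finite Galois extension. Their difference is then additive in $\mu$ and of bounded torsion, hence zero.

Let $\omega$ be a differential on $\bar V_{\bar K}$ whose only poles are simple ones at $y_1,y_2$, with residues $1,-1$. Let $Z=\bar V\setminus V$. For $d\gg0$, the differentials of the functions $g\in H^0(\bar V_{\bar K},\sO(d\cdot y_2-Z))$ have no common zero outside $y_2$. By Bertini's theorem we can choose a non-constant $g$ with $g(y_1)\neq0$, such that $dg$ has only simple zeros, none of them in $Z$. Put $f=1-g/g(y_1)$ and $v=\omega/\dlog f$. Then $v$ is regular on $Z$ and on the support of $\Div f$. Its poles are simple and are critical points of $f$. Let all these functions and points be defined over $L$.

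Apply reciprocity to $\Phi(\phi(\mu v),\ul b)$ and $f$. The points of $Z$ contribute nothing, by Corollary \ref{cor-tame} and since $f|_Z=1$. A point $x\in V$ where $v$ is regular contributes $c(\mu\Res_x\omega,x)$. At a pole $x$ of $v$, with polar part $\nu_x/z$, the section lies in $\oFil^2_x$ and $f\in f(x)U_x^{(2)}$. Therefore
\begin{equation}\label{eq-beta}
c(\mu,y_2)-c(\mu,y_1)=\sum_x\beta_x(\mu\nu_x,f(x)),\qquad\beta_x(\nu,\lambda)=(\Phi(\phi(\nu/z),\ul b),\lambda)_x .
\end{equation}

If $K$ is algebraic over $\Q$, then $\Omega^1_L=0$, and $\beta_x$ vanishes on $L$ by Proposition \ref{prop-natural}. Otherwise write $K=k(\Gamma)$ with $k\supset F$, apply Proposition \ref{prop-top}, and take $L\supset k'(\Gamma)$. Then $\beta_x(\nu,\lambda)=\sum_jB'_j(\nu\nu_j,u_j,\lambda)$, where
\[B'_j(\nu,u,\lambda)=(\Phi(B_j(\nu/z,u),\ul b),\lambda)_x .\]
The map $B'_j$ factors through $\Omega^2_L$ by Proposition \ref{prop-natural}, and it vanishes for $u\in k^\times$. Since $\Omega^2_{L/k}=0$, it vanishes on $L$.
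\end{proof}

\begin{proposition}\label{prop-zero}
In the situation of \ref{c-setting}, assume that $F$ satisfies $(\star)$ and that $\phi(K)=0$. Then $\Tr_{\kappa(y)/K}c(\mu,y)=0$ for all closed points $y\in V$ and all $\mu\in\kappa(y)$.
\end{proposition}

\begin{proof}
If $K/F$ is transcendental, use Lemma \ref{lem-rigid} and $\phi(\bar\mu)=0$. Let $K/F$ be finite. Let $X$ be the Weil restriction of $V$ to $F$, with its projection $\pi:X_K\to V$, and let $\sP'$ be the reciprocity functor $Y\mapsto\sP(Y\otimes_FK)$. For $e\in K$, the formula $(\mu,x)\mapsto c(e\mu,\pi(x))$ defines a family in $\sP'(\A^1\times X)$.

Evaluate this family on finite correspondences to $X$ in the second variable. The result is bilinear, by \ref{additive}(a). If $\mu\in L$ and $W$ is a finite correspondence from $\A^1_L$ to $X$, the section on $\A^1_L$ so obtained is tame at $\infty$, by Corollary \ref{cor-tame} and Lemma \ref{lem-fil}(2). It is thus constant, and we obtain a bilinear map $\G_a\times h_0(X)\to\sP'$. This map is admissible by Theorem \ref{thm-adm0}, as $h_0(X)^{\nil}=0$. It satisfies (L3), since $\Fil=\oFil$ for $h_0(X)$ and for $\G_a$ \cite[Proposition 2.3.5, Lemma 5.4.8]{IR}.

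The induced map $\T(\G_a,h_0(X))(F)\to\sP(K)$ kills all $\tau(\mu,z)$ with $\mu\in F$, because $\phi(e\mu)=0$. By $(\star)$ it is zero. Varying $e$, we get
\[\Tr_{L\otimes_FK/K}\,c(\mu,x)=0\qquad\text{for all finite }L/F,\ x\in V(L\otimes_FK),\ \mu\in L\otimes_FK .\]
Take $L\supset\kappa(y)$ large and Galois over $F$. Then $L\otimes_FK$ is a product of copies of $L$, and $y$ is one component of some $x$. Choosing $\mu$ supported on that factor gives $\Tr_{L/K}c(\mu,y)=0$ for all $\mu\in L$. We conclude by \ref{additive}(a).
\end{proof}

\subsection{Sufficiency of the condition}

\begin{thm}\label{thm-suff}
If $F$ satisfies $(\star)$ and $\sM_1,\ldots,\sM_n\in\bA$, then every admissible map $\Phi:\prod\sM_i\to\sP$ satisfies {\rm(L3)}.
\end{thm}

\begin{proof}
Let $C/K$ be a curve and let $a_i\in\Fil^r_P\sM_i(K(C))$.

\emph{Case $p>0$.} The $a_i$ come from families on one variety $X$ with function field $K(C)$. Its field of constants $F_1$ is contained in $K$. Condition $(\star)$ for the Weil restriction of $X$ from $F_1$ to $F$ gives a zero-cycle $z$ on $X$ whose degree $d$ over $F_1$ is prime to $p$. Then $da_i=a'_i+a_i(z)$, with $a'_i$ algebraically trivial and $a_i(z)$ constant. By Theorem \ref{thm-admp} and (S3), $d^n\Phi(\ul a)\in\Fil^r_P$. For $u\in U_P^{(r)}$, continuity shows that $(\Phi(\ul a),u)_P$ is also killed by a power of $p$. Hence it is zero.

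\emph{Case $p=0$.} We claim that every $a\in\Fil^r_P\sM(K(C))$ can be written as
\[a=a'+\sum_\alpha\phi_\alpha(g_\alpha),\]
with $a'\in\oFil^r_P$, $g_\alpha\in K(C)$, and additive sections $\phi_\alpha\in\sM(\A^1_K)$ vanishing on $K$. Granting this, $\Phi(\ul a')\in\oFil^r_P$, and $\Phi(\ul a)-\Phi(\ul a')$ is a sum of values of $\Phi$ with one entry $\phi_\alpha(g_\alpha)$. Their symbols vanish by \eqref{eq-symbol} and Proposition \ref{prop-zero}.

To prove the claim, put $L=\kappa(P)$, and let $o\in C(L)$ be the tautological point. Let $\phi_m\in\sM(\A^1_L)$ be the coefficients of $a$ at $o$, as in \eqref{eq-polar}. By (S1), $\Tr_{L/K}\phi_m(L)=0$ for $m\geqslant r$. Let $(e_j)$ and $(e_j^*)$ be dual bases of $L/K$ for the trace form. For $m\geqslant r$, the additive sections $\phi_{m,j}=\Tr_{L/K}\phi_m(e_jw)\in\sM(\A^1_K)$ vanish on $K$. Since $\sum e_j\otimes e_j^*$ is the diagonal idempotent of $L\otimes_KL$, we have $\phi_m(\mu)=\sum_j\phi_{m,j}(e_j^*\mu)$.

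The completions at $P$ and $o$ coincide, so there are $g_{m,j}\in K(C)$ with $g_{m,j}-e_j^*t^{-m}$ regular at $o$. Then $a'=a-\sum_{m\geqslant r,j}\phi_{m,j}(g_{m,j})$ differs from $\sum_{m<r}\phi_m(t^{-m})+\psi(t)$ by a section regular at $o$. It lies in $\oFil^r_P$ by Lemmas \ref{lem-scaling} and \ref{lem-fil}(3).
\end{proof}

\subsection{Necessity of the condition}

\begin{thm}\label{thm-nec}
If $F$ does not satisfy $(\star)$, there are $\sM,N,\sH\in\bA$, with $N$ constant and $\sH$ homotopy invariant, such that
\[\T(\T(\sM,N),\sH)(F)=0\qquad\text{and}\qquad\T(\sM,\T(N,\sH))(F)\neq0 .\]
Moreover $\T(-,\sH)$ does not preserve cokernels.
\end{thm}

\begin{proof}
Let $X$ violate $(\star)$ and put $\sH=h_0(X)$. The field $F$ is infinite, since over a finite field $X$ has a zero-cycle of degree one by the Lang--Weil estimates. We view abelian groups as constant reciprocity functors, so that $F\subset\G_a$. Choose $N$ and a homomorphism $j:F\to I$ as follows.
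\begin{itemize}
\item If $p=0$, let $N=\Q$ and $I=F/\Lambda$, where $\Lambda$ is the $\Z$-span of a $\Q$-basis of $F$.
\item If $p>0$, let $N=\Z/p$ and let $j$ be an embedding into a divisible group.
\end{itemize}
Let $\sM=(\G_a\oplus I)/F$ be the pushout. It is an extension of $\G_a/F$ by $I$ and lies in $\bA$. Since $I\otimes N=0$, \cite[Corollary 4.2.7]{IR} gives $\T(\sM,N)=\G_a/F$.

\emph{Step 1: $\T(\G_a/F,\sH)(F)=0$.} By the projection formula, this group is generated by the elements $\Tr_{\kappa(y)/F}\tau(\mu,y)$, with $y\in X$ closed and $\mu\in\kappa(y)$. Choose a smooth, affine, geometrically connected curve $V\subset X$ through $y$ \cite{KA}, and let $\xi\in\sH(V)$ be the tautological section. Choose $f$ equal to $1$ on $\bar V\setminus V$ with $v_y(f)=1$. Choose $g\in\sO(V)$ with $g(y)=\mu$, vanishing at the other points of $\Div f$.

The symbols of $\G_a/F$ on $\bar V$ take values in $(\G_a/F)(F)=0$. So the class of $g$ lies in $\Fil^1$ at every point, and so does $\xi$. By (L3),
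\[0=\tau(g,\xi)(\Div f)=\Tr_{\kappa(y)/F}\tau(\mu,y).\]

\emph{Step 2: a non-zero target.} Define $\Phi_0:\G_a\times\sH\to\sP_0$ as the universal map to $\T(\G_a,\sH)$ if $p=0$, and as $(g,z)\mapsto\deg(z)g\in\G_a$ if $p>0$. In both cases it satisfies (L3). For a field $L$ let $\sR(L)\subset\sP_0(L)$ be generated by $\Phi_0(F\times\sH(L))$. These subgroups are stable under pullback and trace, and $\sR(F)\neq\sP_0(F)$ by the choice of $X$. For a curve $U$ let $\sR(U)$ consist of the sections whose generic value lies in $\sR$.

We check that $\alpha(Q)\in\sR(\kappa(Q))$ for $\alpha\in\sR(U)$ and $Q\in U$. If $p=0$, this is clear on some dense open $U'$. Over $\kappa(Q)$, the point $Q$ is equivalent to a zero-cycle on $U'$ modulo a modulus of $\alpha$, which gives the general case. If $p>0$, then $\alpha$ lies in $F$. The cokernel of $F\otimes\sH\to F$ is a homotopy invariant sheaf with transfers, so it satisfies (Inj). The image of $\alpha$ in it vanishes generically, hence at $Q$.

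Thus $\sR$ is a subpresheaf with transfers, and $\sP_0/\sR$ satisfies (Inj) and (FP). Its sheafification $\sP$ is a reciprocity functor with $\sP(F)=\sP_0(F)/\sR(F)\neq0$ \cite[Lemma 1.3.8, Theorem 1.4.7]{IR}. This group is generated by traces of values of $\Phi_0$. The morphism $\T(\G_a,\sH)\to\sP$ kills $\T(F,\sH)$, and by Step 1 it does not factor through $\T(\G_a/F,\sH)$. This proves the last assertion.

\emph{Step 3.} The formula $((g,i),n,z)\mapsto\Phi_0(ng,z)$ defines a multilinear map $\sM\times N\times\sH\to\sP$. By Lemma \ref{lem-factor} it factors through $\sM\times\T(N,\sH)$, as $\T(N,\sH)=\Sigma(N\otimes\sH)$. We check (L3) for this bilinear map.

Let $(g,i)\in\Fil^r_P\sM(K(C))$. Then the subgroup $(g,U_P^{(r)})_P$ of $K$ lies in $\ker j$. If $p>0$ it is zero. If $p=0$ it is a divisible subgroup of the free group $\Lambda$, hence again zero. So $g\in\Fil^r_P\G_a(K(C))$, and (L3) follows from (L3) for $\Phi_0$. We obtain a surjection $\T(\sM,\T(N,\sH))(F)\to\sP(F)$.
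\end{proof}

\subsection{The main theorem and examples}

\begin{thm}\label{thm-main}
The following are equivalent:
\begin{enumerate}
\item $\T(\sM_1,\sM_2,\sM_3)\to\T(\T(\sM_1,\sM_2),\sM_3)$ is an isomorphism for all $\sM_i\in\bA$;
\item $\T(\sM,-)$ preserves cokernels in $\bA$ for all $\sM\in\bA$;
\item $\oT(\sM_1,\ldots,\sM_n)\to\T(\sM_1,\ldots,\sM_n)$ is an isomorphism for all $n$ and all $\sM_i\in\bA$;
\item $F$ satisfies $(\star)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm-suff}, (4) implies (3). By Theorem \ref{thm-monoidal}, (3) implies (1) and (2). Since $\T$ is symmetric, each of (1) and (2) implies (4) by Theorem \ref{thm-nec}.
\end{proof}

\begin{proposition}\label{prop-fields}
Condition $(\star)$ holds if $F$ is algebraically closed or algebraic over its prime field. It fails in the following cases:
\begin{enumerate}
\item $F=F_0(s)$, where $F_0$ is an arbitrary field of characteristic zero;
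\item $F$ is the perfect closure of $F_0(s)$, where $F_0$ is algebraically closed of characteristic $p>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $F$ algebraically closed the condition is trivial. For $F$ algebraic over $\mathbb F_p$ it follows from the Lang--Weil estimates. Let $F$ be algebraic over $\Q$, and consider a generator $\Tr_{\kappa(y)/F}\tau(\mu,y)$ of $\T(\G_a,h_0(X))(F)$. Lemma \ref{lem-rigid}, applied on a smooth geometrically connected curve through $y$, shows that it equals $\tau(\bar\mu,[y])$ with $\bar\mu\in F$.

(1) Let $A$ be an elliptic curve over $\Q$ with invariant differential $\omega\neq0$, and put $X=A_F$. The map $\G_a\times A\to\Omega^1$, $(g,x)\mapsto g\,x^*\omega$, is bilinear; the projection formulas can be checked over a Galois closure. It satisfies (L3). Indeed, $x^*\omega$ is regular on any curve, $g\in\Fil^r_P$ has a pole of order at most $r-1$, and so $\dlog u\wedge g\,x^*\omega$ is regular at $P$ for $u\in U_P^{(r)}$.

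Composing with the sum map $h_0(X)\to A$ yields $\T(\G_a,h_0(X))(F)\to\Omega^1_{F/F_0}$. It kills all $\tau(\mu,z)$ with $\mu\in F$, because $A(F)=A(F_0)$. Now view $L=F_0(A)$ as a quadratic extension of $F$, and let $y\in A(L)$ be the generic point. Choose $\mu\in L$ with $\mu\,y^*\omega=ds$ in $\Omega^1_{L/F_0}$. Then $\Tr_{L/F}\tau(\mu,y)$ maps to $2\,ds\neq0$.

(2) Let $A$ be an ordinary elliptic curve over $F_0$, and let $A'$ be its quotient by $\Z/p\subset A$. The map $A(F)=A(F_0)\to A'(F_0)=A'(F)$ is onto, so $H^1(F,\Z/p)$ injects into $H^1(F,A)$. The class of $y^p-y=s$ therefore gives a torsor $X$ of order $p$. All its closed points have degree divisible by $p$.
\end{proof}

\begin{remark}\label{rmk-RY}
According to \cite[Theorem 1.1, Corollary 1.2]{RY}, $\T(\G_a,A)(F)$ vanishes for every perfect field $F$. The map in (1) above shows that this fails for $F=F_0(s)$ in characteristic zero. In the fourth case of the proof in \cite[\S3]{RY}, the symbol against the constant term of $f$ is discarded by writing that term as a $p$-th power, which requires $p>0$. For $p=0$ these symbols are the terms $\beta_x$ of \eqref{eq-beta}.
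\end{remark}

\begin{thebibliography}{9}

\bibitem{BCKS} F.~Binda, J.~Cao, W.~Kai and R.~Sugiyama, \emph{Torsion and divisibility for reciprocity sheaves and 0-cycles with modulus}, J. Algebra \textbf{469} (2017); arXiv:1503.02161.

\bibitem{HS} T.~Hiranouchi and R.~Sugiyama, \emph{Tensor products of additive groups as reciprocity sheaves}, preprint (2026), arXiv:2611.26947.

\bibitem{IR} F.~Ivorra and K.~R\"ulling, \emph{K-groups of reciprocity functors}, J. Algebraic Geom. \textbf{26} (2017), 199--278; arXiv:1209.1217.

\bibitem{KSY} B.~Kahn, S.~Saito and T.~Yamazaki, \emph{Reciprocity sheaves} (with two appendices by K.~R\"ulling), Compos. Math. \textbf{152} (2016), 1851--1898; \emph{Reciprocity sheaves, II}, Homology Homotopy Appl. \textbf{24} (2022), 71--91.

\bibitem{KA} S.~Kleiman and A.~Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

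\bibitem{Rov} M.~Rovinsky, \emph{Admissible semi-linear representations}, J. Reine Angew. Math. \textbf{604} (2007), 159--186.

\bibitem{RSY} K.~R\"ulling, R.~Sugiyama and T.~Yamazaki, \emph{Tensor structures in the theory of modulus presheaves with transfers}, Math. Z. \textbf{300} (2022), 929--977; arXiv:1911.05291.

\bibitem{RY} K.~R\"ulling and T.~Yamazaki, \emph{K-groups of reciprocity functors for $\G_a$ and abelian varieties}, J. K-Theory \textbf{14} (2014), 556--569; arXiv:1312.4205.

\end{thebibliography}
\end{document}
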